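# The optimal arithmetic condition for almost reducibility of Gevrey quasi-periodic cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s>1$. We prove that Gevrey-$s$ quasi-periodic linear systems close to a constant are almost reducible, for every Gevrey parameter, if and only if the frequency satisfies $\log^+ (1/|k\cdot\omega|)=o(|k|^{1/s})$. No Brjuno-type summability is needed. Sufficiency holds for the classical groups in every dimension, with arbitrarily small loss of the parameter. Necessity follows from explicit non-uniformly hyperbolic $SL(2,\mathbb R)$ examples. These examples also show that the arithmetic-free theorem of Hou and You does not extend to three or more frequencies.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and let $\omega\in\mathbb R^d$ be rationally independent. Put $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $2\mathbb T^d=\mathbb R^d/2\mathbb Z^d$. We write $|\cdot|$ for the $\ell^1$ norm of lattice vectors and for the operator norm of matrices. The group $G\subset GL(n,\mathbb C)$, with Lie algebra $\mathfrak g$, is one of the following:

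- $GL(n,\mathbb C)$, $U(p,q)$ (*complex type*);
- $GL(n,\mathbb R)$, $SL(n,\mathbb R)$, $Sp(n,\mathbb R)$, $O(p,q)$ (*real type*).

A system $\mathcal A:\mathbb T^d\to\mathfrak g$ defines a cocycle by $\frac d{dt}X^t(\theta)=\mathcal A(\theta+t\omega)X^t(\theta)$, $X^0=\mathrm{Id}$. Its conjugate by $B$ is
$$\mathcal A^B=B^{-1}\mathcal AB-B^{-1}\partial_\omega B .$$
We call $\mathcal A$ *$C^0$-almost reducible* if some sequence $\mathcal A^{B_j}$ converges uniformly to a constant. In this definition the $B_j$ may be any continuous $GL(n,\mathbb C)$-valued maps on finite covers of $\mathbb T^d$ that are $C^1$ along $\omega$.

A *weight* is a continuous, concave, unbounded function $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$. It is then increasing and subadditive. For $0<c<1$, we call it *$c$-tame* if
$$w(2t)\le(1+c)\,w(t)\qquad(t\ge 1/2).$$
For $f$ on $2\mathbb T^d$ set
$$\|f\|_r=\sum_{k\in\frac12\mathbb Z^d}|\hat f(k)|\,e^{rw(|k|)},\qquad 
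\beta_w(\omega)=\limsup_{k\in\mathbb Z^d,\ |k|\to\infty}\frac{\log(1/|k\cdot\omega|)}{w(|k|)} .$$
The weight $t^{1/s}$ gives the Gevrey class of order $s$, and it is tame when $s>1$. The tame weight $\log(1+t)$ gives finite differentiability.

### 1.2 Previous results

**Diophantine frequencies.** Eliasson [E1, E2] proved almost reducibility of analytic systems near constants, on strips that may shrink to zero. Chavaudret [C1] proved the Gevrey-2 analogue for classical groups, again with a parameter that may tend to zero. In [C2] she obtained any prescribed small loss of parameter, in the analytic and Gevrey classes. For real groups with $n>2$, her approximating reducible systems are defined on $2\mathbb T^d$. Finite differentiability is treated in [C3], which leaves open the real groups with $n>2$.

**Weaker conditions.** The weakest sufficient condition I know of in Gevrey classes is due to Chatal and Chavaudret [CC]. They treat $G=SL(2,\mathbb R)$ under an adapted Brjuno–Rüssmann condition, which for $w=t^{1/s}$ reads
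$$\int_1^\infty\frac{\log\Psi(t)}{t^{1+1/s}}\,dt<\infty,\qquad \Psi(t)=\max_{0<|k|\le t}|k\cdot\omega|^{-1}.\tag{BR}$$
Wang and You [WY] recently treated one-frequency $SL(2,\mathbb R)$ cocycles with non-monotone weights. For Gevrey weights their arithmetic condition is stronger than (BR).

**Necessity.** Bounemoura, Chavaudret and Liang [BCL] showed that $\beta_w(\omega)=0$ is necessary for *reducibility*. Their examples take values in $so(2)$, so they are almost reducible. For analytic $sl(2,\mathbb R)$ systems with $d=2$, almost reducibility near constants needs no arithmetic condition (Hou and You [HY]; see also Avila [A]). Whether this persists for $d>2$ is stated as unknown in [CC, §1.2].

Bourgain [Bg] showed that with several frequencies the smallness threshold cannot be independent of the frequency. A similar phenomenon in non-analytic classes has been attributed to unpublished work of Avila and Krikorian, which I have not seen.

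### 1.3 New results

**Theorem 1.** Let $s>1$ and $w(t)=t^{1/s}$. Consider the following statements.

- **(a)** $\beta_w(\omega)=0$.
- **(b)** For every $r>0$ and $A\in\mathfrak g$ there is $\varepsilon>0$ with the following property. If $F:\mathbb T^d\to\mathfrak g$ and $\|F\|_r\le\varepsilon$, then there are $B_j:2\mathbb T^d\to G$ with $\|B_j^{\pm1}\|_r<\infty$, and $A_\infty\in\mathfrak g$, such that $\|(A+F)^{B_j}-A_\infty\|_{r'}\to0$ for every $r'<r$.
- **(c)** For every $r>0$, all $F:\mathbb T^d\to\mathfrak g$ with $\|F\|_r$ small enough are $C^0$-almost reducible.

Then (a)⇒(b)⇒(c). If $\mathfrak g$ contains a copy of $sl(2,\mathbb R)$, the three statements are equivalent.

Condition (a) is strictly weaker than (BR). For example, take $\omega=(1,\alpha)$, where the continued fraction denominators of $\alpha$ satisfy $\log q_{j+1}\sim q_j^{1/s}/j$. Then (a) holds, while the integral in (BR) diverges like $\sum 1/j$.

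Theorem 1 follows from two quantitative results.

**Theorem 2.** There are $b=b(n,c)>0$ and $C=C(n)$ with the following property. Let $w$ be $c$-tame, $r>0$, $0<\gamma\le1$, and suppose that
$$|k\cdot\omega|\ge\gamma\, e^{-b\,r\,w(|k|)}\qquad(0\ne k\in\mathbb Z^d).\tag{1}$$
Let $A\in\mathfrak g$ and $F:\mathbb T^d\to\mathfrak g$ satisfy $\|F\|_r\le\big(\gamma/(2+|A|)\big)^{C}$. Then there are real-analytic maps $B_j:2\mathbb T^d\to G$ and a bounded sequence $A_j\in\mathfrak g$ such that $F_j=(A+F)^{B_j}-A_j$ and $\Lambda_j=\max\|B_j^{\pm1}\|_r$ satisfy:

1. $\Lambda_j^2\,\|F_j\|_{cr}\to0$.
2. If $\beta_w(\omega)=0$, then $\Lambda_j^p\,\|F_j\|_{r'}\to0$ for all $p\geq 0$ and all $r'<r$.
3. The system $H_j=A+F-B_jF_jB_j^{-1}$ is defined on $\mathbb T^d$, and $H_j^{B_j}=A_j$.

For complex type, the $B_j$ are defined on $\mathbb T^d$.

Thus $A+F$ is a limit of reducible systems defined on $\mathbb T^d$ itself, for every $G$ and $n$. For $s=2$ and Diophantine $\omega$, this gives the main theorem of [C1] with $Z_\epsilon=\mathrm{Id}$ and with $r_\epsilon$ independent of $\epsilon$.

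An $sl(2,\mathbb R)$ system is *uniformly hyperbolic* if $|X^t(\theta)|\ge C^{-1}e^{t/C}$ for some $C>0$, all $\theta$ and all $t\ge0$. It is *non-uniformly hyperbolic* if this fails but its Lyapunov exponent $\lim\frac1t\int\log|X^t|\,d\theta$ is positive.

**Theorem 3.** Let $w$ be a weight with $w(t)=O(t^a)$ as $t\to\infty$, where $0<a<d-1$. Suppose that
$$0<r<\Big(1-\frac a{d-1}\Big)\beta_w(\omega).$$
Then for every $A\in sl(2,\mathbb R)$ with $\det A\ge0$ there are trigonometric polynomials $F:\mathbb T^d\to sl(2,\mathbb R)$, with $\|F\|_r$ arbitrarily small, such that $A+F$ is non-uniformly hyperbolic. These systems are not $C^0$-almost reducible.

For $d\ge3$ the analytic weight $w(t)=t$ is allowed. So the question in [CC] has a negative answer.

**Corollary 4.** Let $w$ be tame, and let $\mathcal E_w$ be the Fréchet space of maps $F:\mathbb T^d\to\mathfrak g$ with $\|F\|_r<\infty$ for all $r$.

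- If $\beta_w(\omega)<\infty$, then for every $A\in\mathfrak g$ and all $F$ near $0$ in $\mathcal E_w$ there are conjugacies as in Theorem 2 with $\|B_j^{\pm1}\|_r^p\|F_j\|_r\to0$ for all $p$ and $r$.
- If $\beta_w(\omega)=\infty$ and $\mathfrak g$ contains $sl(2,\mathbb R)$, then every neighbourhood of $0$ in $\mathcal E_w$ contains a system that is not $C^0$-almost reducible.

In particular, taking $w=\log(1+t)$ and $\mathfrak g\supset sl(2,\mathbb R)$, local $C^\infty$ almost reducibility holds exactly for Diophantine $\omega$.

I do not claim that the constant $b$ is sharp, or that (a) is necessary for compact groups. The optimal condition in the analytic case with $d\ge3$ is not determined here.

### 1.4 Method

The usual schemes lose part of $r$ at each step, and (BR) makes these losses summable. We keep $r$ fixed and use the weights $\max(c\,rw,\;rw-L)$ with $L\to\infty$. Tameness makes them all subadditive, so there are no losses to sum.

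Several ingredients come from earlier work:

- Removing resonances by rotations goes back to Moser and Pöschel [MP] and Eliasson [E1].
- The nonlinear elimination of non-resonant terms is an idea of Hou and You [HY].
- Our symmetry $S$ recasts the "nice periodicity properties" of [E2, C2].
- The complexification argument in Lemma 10 is in the tradition of Herman and of Sorets and Spencer [SS].

Bounemoura [B] conjectured that in non-quasi-analytic classes the arithmetic condition of the linear problem governs nonlinear small divisor problems. He proved this for Gevrey vector fields on the torus, by analytic approximation.

## 2. Three lemmas

In Sections 2–4 the weight $w$ is $c$-tame. Replacing $w$ by $rw$, we assume $r=1$. Constants $C_n$ depend only on $n$. For $L\ge0$ put
$$w_L=\max(cw,\;w-L),\qquad [f]_L=\sum_{k\in\frac12\mathbb Z^d}|\hat f(k)|e^{w_L(|k|)} .$$
We write $f^{\le N}$ and $f^{>N}$ for Fourier truncations, and $\langle f\rangle$ for the mean over $2\mathbb T^d$.

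**Lemma 5.**

- (a) $[fg]_L\le[f]_L[g]_L$, and $\sup|f|\le[f]_L\le[f]_0=\|f\|_1$.
- (b) For $c\le\sigma\le1$ we have $\|f\|_\sigma\le e^{\frac{\sigma-c}{1-c}L}[f]_L$.
- (c) If $L_+=(1-c)w(N)$, then $[f^{>N}]_{L_+}\le e^{L-L_+}[f]_L$.

*Proof.* For $t\ge u\ge\frac12$, concavity and tameness give
$$w(t+u)-w(t)\le w(2u)-w(u)\le cw(u).$$
Hence $w_L(t+u)\le w_L(t)+cw(u)\le w_L(t)+w_L(u)$. Nonzero vectors of $\frac12\mathbb Z^d$ have length at least $\frac12$, so (a) follows.

For (b), put $\vartheta=\frac{\sigma-c}{1-c}$. Then $\sigma w=(1-\vartheta)cw+\vartheta w\le w_L+\vartheta L$.

For (c), if $t\ge N$ then $w_{L_+}(t)=w(t)-L_+\le w_L(t)+L-L_+$. ∎

**Lemma 6.** Let $T$ act on a Hermitian space of dimension $p$, and let $\operatorname{dist}(\zeta,\operatorname{spec}T)\ge\eta>0$. Then
$$|(\zeta-T)^{-1}|\le\sum_{j<p}(2|T|)^j\eta^{-j-1}.$$

*Proof.* In a suitable orthonormal basis, $T$ is the sum of a diagonal matrix and a strictly upper triangular matrix of norm at most $2|T|$. The Neumann series stops after $p$ terms. ∎

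Let $\varrho(A)$ be the maximum of $|\operatorname{Re}\lambda|$ and $|\operatorname{Im}\lambda|$ over the eigenvalues $\lambda$ of $A$. The next lemma is a Kempf–Ness type argument. It serves only to make the sequence $A_j$ bounded.

**Lemma 7.** For $A\in\mathfrak g$ there is $g\in G$ with $|g^{\pm1}|\le(2+|A|)^{C_n}$ and $|g^{-1}Ag|\le\max(1,2n\varrho(A))$.

*Proof.* Let $|\cdot|_2$ be the Hilbert–Schmidt norm. In its standard realization, $\mathfrak g$ is stable under $X\mapsto X^*$. For $X\in\mathfrak g$ and $H=XX^*-X^*X\in\mathfrak g$,
$$\tfrac{d}{dt}\big|_{t=0}|e^{-tH}Xe^{tH}|_2^2=-2|H|_2^2 .$$
The compact set $\{X\in\mathfrak g:|X|_2=1,\ \varrho(X)\le\frac1{2n}\}$ contains no normal matrix. By compactness there is $q<1$ such that each $X$ in this set admits $g\in G$ with $|g^{\pm1}|\le2$ and $|g^{-1}Xg|_2\le q$.

Starting from $X=A$, apply this to $X/|X|_2$ for as long as $|X|_2>\max(1,2n\varrho(A))$. The process stops after $O(\log(2+|A|))$ steps. For each $n$ there are only finitely many groups, so the constants depend only on $n$. ∎

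## 3. The inductive step

A *symmetry* is a homomorphism $S:\mathbb Z^d/2\mathbb Z^d\to G$, required to be trivial for complex type. A map $f$ on $2\mathbb T^d$ is *$S$-equivariant* if $f(\theta+z)=S_z^{-1}f(\theta)S_z$ for all $z\in\mathbb Z^d$.

For $\chi\in\frac12\mathbb Z^d/\mathbb Z^d$, let
$$Q_\chi=2^{-d}\sum_{z\in\{0,1\}^d}e^{2\pi i\chi\cdot z}S_z .$$
These are the projections onto the joint eigenspaces of $S$. The map $f$ is equivariant exactly when
$$Q_\chi\hat f(k)Q_{\chi'}=0\quad\text{unless }k\in\chi-\chi'.\tag{2}$$

Put $D=5n^2(n+5)$. A *state of size $(x,L)$* consists of a symmetry $S$, a matrix $A\in\mathfrak g$ commuting with $S$, and an $S$-equivariant map $F:2\mathbb T^d\to\mathfrak g$, such that
$$0\le L\le2x,\qquad [F]_L\le e^{-x},\qquad |A|\le e^{x/D},\qquad \max_z|S_z|\le e^{x/D}.$$

**Proposition 8.** There is $x_*=x_*(n)\ge1$ with the following property. Let $0<\kappa\le\frac1{2D}$ and $\delta=\frac{\kappa(1-c)}{2n+4}$. Let $(S,A,F)$ be a state of size $(x,L)$ with $x\ge x_*$, and assume
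$$|k\cdot\omega|>6n\,e^{-x/D}\quad\text{whenever } 0\neq k\in\mathbb Z^d,\ \ w(|k|)\le6n\delta^{-n}x .\tag{3}$$
Then there are a state $(S^+,A_+,F_+)$ of size $(x_+,L_+)$ and a real-analytic map $U:2\mathbb T^d\to G$ such that
$$(A+F)^U=A_++F_+,\qquad U(\theta+z)=S_z^{-1}U(\theta)S_z^+,\tag{4}$$
$$x_+=(1-\kappa)L_+,\qquad \kappa L_+\ge6x,\qquad \|U^{\pm1}\|_1\le e^{\kappa L_+},\qquad |A_+|\le e^{\kappa L_+},\tag{5}$$
$$\varrho(A_+)\le\varrho(A)+8n\,e^{-x/D}.\tag{6}$$

*Proof.* Put
$$\eta=e^{-x/D},\qquad M=\eta^{-5n^2},\qquad \varepsilon=e^{-x}=M^{-n-5}.$$
We choose $x_*$ so that $\eta^{-1}$ exceeds the finitely many constants, depending only on $n$, that occur below.

**Step 1. The resonances.** For $y\in\mathbb R$, let $E_y$ be the spectral projection of $A$ associated with the eigenvalues of imaginary part $2\pi y$. Let $I$ be the set of pairs $u=(\chi_u,y_u)$ for which $P_u=Q_{\chi_u}E_{y_u}$ is nonzero. The $P_u$ are complementary projections commuting with $A$ and $S$, so $\#I\le n$. For real type, $I$ has the involution $\bar u=(\chi_u,-y_u)$, and $\overline{P_u}=P_{\bar u}$.

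Call $(u,v,k)$ a *resonance* if $k\in\chi_u-\chi_v$ and $|y_u-y_v-k\cdot\omega|\le\eta$. We claim that there are $K<N$ with
$$x\le w(K)=\delta\, w(N),\tag{7}$$
and vectors $m_u\in\frac12\mathbb Z^d$, with the following properties.

- **(R1)** $|m_u|\le nK$. For complex type $m_u\in\mathbb Z^d$, and for real type $m_{\bar u}=-m_u$.
- **(R2)** Every resonance $(u,v,k)$ with $|k|\le N$ has $k=m_u-m_v$.
- **(R3)** $|y_u-m_u\cdot\omega|\le\max_v|y_v|+n\eta$.

Define $N_0<\dots<N_n$ by $w(N_p)=\delta^{-p}x$. Let $\Gamma_p$ be the graph on $I$ that joins $u$ and $v$ when there is a resonance $(u,v,k)$ with $|k|\le N_p$. These $n+1$ graphs increase with $p$, and each has between $1$ and $n$ components. So some $\Gamma_p$ and $\Gamma_{p+1}$ have the same components. Set $K=N_p$ and $N=N_{p+1}$. Then (7) holds.

Applying (3) to $2k$ and using subadditivity of $w$, we get
$$k\in\tfrac12\mathbb Z^d,\quad|k|\le3nN,\quad|k\cdot\omega|\le3n\eta\quad\Longrightarrow\quad k=0.\tag{8}$$

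Choose a root $o$ in a component $\mathcal C$. Summing along paths in $\Gamma_p$ gives, for each $u\in\mathcal C$, a vector $k_u\in\chi_u-\chi_o$ with
$$|k_u|\le nK,\qquad|y_u-y_o-k_u\cdot\omega|\le n\eta .$$
If $(u,v,k)$ is a resonance with $|k|\le N$, then $u$ and $v$ lie in the same component. Applying (8) to $k-k_u+k_v$ gives $k=k_u-k_v$.

For complex type, take $m_u=k_u$.

For real type, the map $(u,v,k)\mapsto(\bar u,\bar v,-k)$ preserves resonances, because $2\chi=0$ for all $\chi$. So the involution permutes the components.

- For each pair $\mathcal C\ne\bar{\mathcal C}$, choose one member $\mathcal C$, and put $m_u=k_u$ and $m_{\bar u}=-k_u$ for $u\in\mathcal C$.
- If $\mathcal C=\bar{\mathcal C}$, then $k_{\bar o}\in\chi_{\bar o}-\chi_o=\mathbb Z^d$, and (8) gives $k_u+k_{\bar u}=k_{\bar o}$. Put
$$m_u=k_u-\tfrac12k_{\bar o}=\tfrac12(k_u-k_{\bar u})\in\tfrac12\mathbb Z^d .$$
Here $|y_u-m_u\cdot\omega|\le n\eta$.

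In every case (R1)–(R3) hold. Also $w(2nK)\le2n\delta\,w(N)<w(N)$, so $|m_u-m_v|\le N$ for all $u,v$.

**Step 2. The rotation.** Put
$$\Phi(\theta)=\exp\Big(2\pi i\sum_u(m_u\cdot\theta)P_u\Big)=\sum_me^{2\pi im\cdot\theta}P^{(m)},\qquad P^{(m)}=\sum_{u:\,m_u=m}P_u .$$

We check that the exponent lies in $\mathfrak g$. For real type it is real by (R1). Its trace is then both real and purely imaginary, hence zero.

If $G$ preserves a form $J$, write $X^\dagger=J^{-1}X^*J$. From $S_z^\dagger=S_z^{-1}=S_z$ we get $Q_\chi^\dagger=Q_\chi$. From $A^\dagger=-A$ and $\operatorname{Im}(-\bar\lambda)=\operatorname{Im}\lambda$ we get $E_y^\dagger=E_y$. Hence $(iP_u)^\dagger=-iP_u$.

So $\Phi$ takes values in $G$. It commutes with $A$ and $S$, and
$$\tilde A:=A^\Phi=A-2\pi i\sum_m(m\cdot\omega)P^{(m)} .$$

If $\chi_u=\chi_v$ and $m_u\neq m_v$, then (R2) with $k=0$ gives $|y_u-y_v|>\eta$. So on the range of $Q_\chi$, the eigenvalues of $A$ labelled by a given $m$ are at distance more than $2\eta$ from the other eigenvalues. Integrate the resolvent of this restriction over the boundary of the union of the $\eta$-discs around them. Lemma 6 and $|Q_\chi|\le\eta^{-1}$ give
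$$\sum_m|P^{(m)}|\le C_n\eta^{1-2n}\le M.\tag{9}$$

By (R3), $|m_u\cdot\omega|\le C_n\eta^{-1}$. Together with (R1), (R3) and (9), this yields
$$\sup|\Phi^{\pm1}|\le M,\qquad\|\Phi^{\pm1}\|_1\le Me^{nw(K)},\qquad|\tilde A|\le M,\qquad\varrho(\tilde A)\le\varrho(A)+2\pi n\eta .\tag{10}$$

**Step 3. Elimination of the non-resonant terms.** Let $\mathcal B$ be the real Banach Lie algebra of $S$-equivariant $\mathfrak g$-valued maps, with norm $[\cdot]_L$. Define
$$\Pi f=f^{\le N}-\Phi\,\langle\Phi^{-1}f\Phi\rangle\,\Phi^{-1}.$$
This map is $\mathfrak g$-valued. The $k$-th Fourier coefficient of the subtracted term is $\sum_{m-m'=k}P^{(m)}\hat f(k)P^{(m')}$.

By (2), $\Pi$ is therefore a projection of $\mathcal B$ onto the finite-dimensional space $\mathcal N$ of those $Z\in\mathcal B$ with $Z=Z^{\le N}$ and
$$\hat Z(k)\in\mathcal V_k:=\bigoplus_{\substack{u,v:\ k\in\chi_u-\chi_v\\ k\ne m_u-m_v}}P_u\,gl(n,\mathbb C)\,P_v .$$
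By (9), $\|\Pi\|\le C_n\eta^{2-4n}$.

The operator $\mathcal LY=\partial_\omega Y-(AY-YA)$ preserves $\mathcal N$. On $\mathcal V_k$ it acts as $2\pi ik\cdot\omega-\operatorname{ad}A$. For $|k|\le N$, its eigenvalues there have imaginary parts $2\pi(k\cdot\omega-y_u+y_v)$, which exceed $\eta$ in modulus by (R2).

Lemma 6, applied to $\operatorname{ad}A$ on $\mathcal V_k$ with the Hilbert–Schmidt norm, bounds the inverse by $C_n\eta^{1-2n^2}$. Thus $\mathcal L$ is injective on $\mathcal N$, hence bijective. Since $2n^2+4n-3<5n^2$,
$$\|\Pi\|\le M,\qquad\|\mathcal L^{-1}\Pi\|\le M .$$

For $Z\in\mathcal N$ let $Y=\mathcal L^{-1}Z$. Because $\mathcal L$ is a derivation, $e^{-Y}\mathcal L(e^Y)=\int_0^1e^{-t\operatorname{ad}Y}Z\,dt$. Therefore
$$(A+F)^{e^Y}=A+F-Z+R(Z),$$
where
$$R(Z)=(e^{-\operatorname{ad}Y}-1)F-\int_0^1(e^{-t\operatorname{ad}Y}-1)Z\,dt\ \in\mathcal B .$$

If $[Z]_L\le2M\varepsilon$, then $[Y]_L\le2M^2\varepsilon\le\frac12$. Hence $\|e^{-t\operatorname{ad}Y}-1\|\le8M^2\varepsilon$ for $0\le t\le1$, and
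$$[R(Z)]_L\le24M^3\varepsilon^2\le\varepsilon .$$
So the continuous map $Z\mapsto\Pi(F+R(Z))$ sends the closed ball of radius $2M\varepsilon$ in $\mathcal N$ into itself. By Brouwer's theorem it has a fixed point $Z$. For this $Z$, the map $\tilde F=F-Z+R(Z)$ satisfies
$$(A+F)^{e^Y}=A+\tilde F,\qquad\Pi\tilde F=0,\qquad[\tilde F]_L\le4M\varepsilon\le1 .$$

**Step 4. The new state.** Put
$$U=e^Y\Phi,\qquad S_z^+=S_z\Phi(z),\qquad A_+=\tilde A+\langle\Phi^{-1}\tilde F\Phi\rangle,\qquad F_+=\Phi^{-1}\tilde F^{>N}\Phi .$$
The map $U$ is real-analytic, because $Y$ is a trigonometric polynomial. The map $S^+$ is a symmetry.

The first identity in (4) follows from $\Pi\tilde F=0$. The second follows from the equivariance of $Y$ and from $\Phi(\theta+z)=\Phi(\theta)\Phi(z)$. Consequently $(A+F)^U=\tilde A+\Phi^{-1}\tilde F\Phi$ is $S^+$-equivariant. Its mean $A_+$ therefore commutes with $S^+$, and $F_+$ is $S^+$-equivariant.

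Let $L_+=(1-c)w(N)$ and $x_+=(1-\kappa)L_+$. By (7),
$$\kappa L_+=(2n+4)\,w(K)\ge6x .$$
We have $M\le e^x\le e^{w(K)}$ and $L\le2w(K)$. Lemma 5 and (10) then give
$$[F_+]_{L_+}\le\|\Phi^{-1}\|_1\|\Phi\|_1\,e^{L-L_+}\le e^{(2n+4)w(K)-L_+}=e^{-x_+},$$
$$\|U^{\pm1}\|_1\le e^{L}\,[e^{\pm Y}]_L\,\|\Phi^{\pm1}\|_1\le e^{(n+4)w(K)}\le e^{\kappa L_+}.$$

Next, $|A_+-\tilde A|\le4M^3\varepsilon=4M^{-n-2}$. Hence $|A_+|$ and $|S_z^+|$ are at most
$$M^2\le e^x\le e^{\kappa L_+}\le e^{x_+/D}.$$
Also $L_+\le2x_+$. So we have a state of size $(x_+,L_+)$, and (5) holds.

Finally, suppose $\operatorname{dist}(\zeta,\operatorname{spec}\tilde A)\ge\eta$. Lemma 6 gives $|(\zeta-\tilde A)^{-1}|\le n(2M)^{n-1}\eta^{-n}\le M^{n+1}$, so $\zeta-A_+$ is invertible. Thus $\varrho(A_+)\le\varrho(\tilde A)+\eta$, and (6) follows from (10). ∎

## 4. Proof of Theorem 2

Let $\kappa_*=\min\big(\frac1{2D},\frac1{4C_1}\big)$, where $C_1=C_1(n)$ is the constant in (11) below, which does not depend on $\kappa_*$. Let $\delta_*$ be the corresponding value of $\delta$, and put
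$$b=\frac{\delta_*^n}{12nD}.$$
By (1), we have $|k\cdot\omega|\ge\gamma e^{-x/(2D)}$ whenever $0<w(|k|)\le6n\delta_*^{-n}x$. So (3) holds for $\kappa=\kappa_*$ as soon as $e^{x/(2D)}>6n/\gamma$.

Put $x_0=C\log\big((2+|A|)/\gamma\big)$, with $C=C(n)$ large. Then $x_0\ge x_*$, condition (3) holds for $\kappa_*$ and all $x\ge x_0$, and $(\mathrm{Id},A,F)$ is a state of size $(x_0,0)$.

Apply Proposition 8 repeatedly. At step $j\ge0$ use $\kappa_j=\kappa_*/\nu$, where $\nu\in\{1,\dots,j+1\}$ is the largest integer such that (3) holds with $x=x_j$ and $\kappa=\kappa_*/\nu$. This gives states $(S^{(j)},A_j,F_j)$ of size $(x_j,L_j)$ and maps $U_j$. By (5), $x_{j+1}\ge3x_j$ and $L_j\to\infty$. By (6), $\varrho(A_j)$ is bounded.

If $\beta_w(\omega)=0$, then for each fixed $\kappa$ condition (3) holds for all large $x$. In that case $\kappa_j\to0$.

Let $B_{j+1}=U_0\cdots U_j$. By (4),
$$(A+F)^{B_j}=A_j+F_j,\qquad B_j(\theta+z)=B_j(\theta)S_z^{(j)}.$$
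Hence $B_jF_jB_j^{-1}$ is $\mathbb Z^d$-periodic, which proves assertion 3. For complex type $S^{(j)}$ is trivial, so $B_j$ is defined on $\mathbb T^d$.

Since $\kappa_{j-1}L_j\le2x_j\le\frac13\kappa_jL_{j+1}$, the bounds (5) multiply to give $\|B_{j+1}^{\pm1}\|_1\le e^{2\kappa_jL_{j+1}}$.

Now apply Lemma 7 to each $A_j$, obtaining $g_j\in G$. Replace $(B_j,A_j,F_j)$ by $(B_jg_j,\ g_j^{-1}A_jg_j,\ g_j^{-1}F_jg_j)$. This leaves $H_j$ unchanged and makes the sequence $A_j$ bounded. By (5), $|g_{j+1}^{\pm1}|\le e^{C_n\kappa_jL_{j+1}}$. With Lemma 5(b) we obtain, for some $C_1=C_1(n)$ and all $\sigma\in[c,1]$,
$$\Lambda_{j+1}\le e^{C_1\kappa_jL_{j+1}},\qquad\|F_{j+1}\|_\sigma\le\exp\Big(\Big(C_1\kappa_j-\frac{1-\sigma}{1-c}\Big)L_{j+1}\Big).\tag{11}$$

For $\sigma=c$ this gives $\Lambda_{j+1}^2\|F_{j+1}\|_c\le e^{-L_{j+1}/4}$, which proves assertion 1. When $\kappa_j\to0$, (11) gives assertion 2. ∎

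**Remark (derivative norms).** The Gevrey norm in [C2] is $\sum_\alpha R^{s|\alpha|}\alpha!^{-s}\sup|\partial^\alpha f|$. Up to an arbitrarily small change of $R$, it is equivalent to the Fourier norm with exponent $sR\sum_i|2\pi k_i|^{1/s}$.

Assertions 1 and 3 also hold for this Fourier norm, with $b=b(n,c,d)$. In the proof, replace $w_L(|k|)$ by $\sum_iw_L(|k_i|)$ in the norms, use $\max_i|k_i|$ as the length of $k$ elsewhere, and divide $\delta$ by $d$. Lemma 5(a) is unchanged, and so is Lemma 5(c) when $L_+\ge L$. The exponents in Lemma 5(b) and in the bound for $\|\Phi^{\pm1}\|_1$ gain a factor $d$, which the smaller $\delta$ absorbs. Since $c$ may be taken close to $1$, any prescribed loss of $R$ is attained when $\beta_w(\omega)=0$.

## 5. Proof of Theorem 3

### 5.1 An obstruction

**Lemma 9.** If $\mathcal A$ is $C^0$-almost reducible, then $\frac1t\log|X^t(\theta)|$ converges to a constant as $t\to+\infty$, uniformly in $\theta$.

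*Proof.* Let $\mathcal A^{B_j}\to A_\infty$, and let $\mu$ be the largest real part of an eigenvalue of $A_\infty$. Write $\mathbb C^n=W\oplus W'$, where $W$ is the sum of the generalized eigenspaces with real part $\mu$ and $W'$ is the sum of the others.

For small $\delta>0$, choose an inner product with $W\perp W'$ such that
$$\big|\operatorname{Re}\langle A_\infty u,u\rangle-\mu|u|^2\big|\le\delta|u|^2\ \text{ on }W,\qquad\operatorname{Re}\langle A_\infty v,v\rangle\le(\mu-3\delta)|v|^2\ \text{ on }W'.$$
Fix $j$ with $\sup|\mathcal A^{B_j}-A_\infty|\le\delta$ in the corresponding norm.

Solutions $u+v$ of the system $\mathcal A^{B_j}$ grow at rate at most $\mu+2\delta$. Moreover $h=|u|^2-|v|^2$ satisfies $h'\ge2(\mu-2\delta)h$. Hence, for all $\theta$ and $t\geq0$, the norm of this cocycle lies between $e^{(\mu-2\delta)t}$ and $e^{(\mu+2\delta)t}$. Conjugating back by $B_j$ changes norms by a bounded factor, and $\delta$ is arbitrary. ∎

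A non-uniformly hyperbolic system violates the conclusion of Lemma 9. Indeed, a uniform limit would equal the positive Lyapunov exponent, and the system would be uniformly hyperbolic.

### 5.2 A model on $\mathbb T^2$

Put
$$I_\lambda=\int_0^1e^{\lambda\sin2\pi x}dx\ \ge\ \tfrac13e^{\lambda/2},\qquad V_E(y)=E-2+20\cos2\pi y,$$
$$\mathcal M_{\lambda,E}(x,y)=\begin{pmatrix}\pi\lambda\cos2\pi x&1/I_\lambda\\ V_E(y)/I_\lambda&-\pi\lambda\cos2\pi x\end{pmatrix}.$$
The part that depends on $x$ has size $\lambda$, while the part that depends on $y$ is exponentially small.

**Lemma 10.** There is $\lambda_0$ such that, for every $\lambda\ge\lambda_0$ and every irrational $\alpha\in(0,1)$, there is $E\in[-30,30]$ for which $\mathcal M_{\lambda,E}$ is non-uniformly hyperbolic over the frequency $(1,\alpha)$.

*Proof.* **The return map.** Conjugate by $\operatorname{diag}\big(e^{\frac\lambda2\sin2\pi x},e^{-\frac\lambda2\sin2\pi x}\big)$. Along the orbit of $(0,y)$ the system becomes
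$$u'=p_-(t)\,v,\qquad v'=p_+(t)\,V_E(y+\alpha t)\,u,\qquad p_\pm(t)=e^{\pm\lambda\sin2\pi t}/I_\lambda .$$
Both $p_\pm$ are probability densities on $[0,1]$. As $\lambda\to\infty$, $p_+$ concentrates at $\frac14$ and $p_-$ concentrates at $\frac34$.

Put $t_0=\frac{\log10}{2\pi}$. The following estimates are uniform in $\alpha\in[0,1]$, $|E|\le30$, complex $y$ with $|\operatorname{Im}y|\le2t_0$, and bounded initial data.

By Gronwall's inequality, solutions are bounded on $[0,1]$ independently of $\lambda$. So $u$ varies by $o(1)$ on $[0,\frac12]$, and $v$ varies by $o(1)$ on $[\frac12,1]$. It follows that
$$v(1)=v(0)+V_E(y+\tfrac\alpha4)u(0)+o(1),\qquad u(1)=u(0)+v(1)+o(1).$$
In the coordinates $(\xi_1,\xi_2)=(u,u-v)$, the time-one map is therefore
$$T_E(y)=\begin{pmatrix}g(y)&-1\\1&0\end{pmatrix}+o(1),\qquad g(y)=E+20\cos2\pi(y+\tfrac\alpha4).$$
It is entire and $1$-periodic in $y$, and it lies in $SL(2,\mathbb R)$ for real $y$. It suffices to find $E$ such that the cocycle $T_E$ over $y\mapsto y+\alpha$ is non-uniformly hyperbolic.

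Use the maximum norm on $\mathbb C^2$. Fix $\lambda_0$ so that $\|T_E-\operatorname{diag}(g,0)\|\le2$ for $\lambda\ge\lambda_0$. Then $\|T_E\|\le|g|+2$. Wherever $|g|\ge4$, the matrix $T_E$ preserves the cone $\{|\xi_2|\le|\xi_1|\}$, and on this cone it multiplies $\xi_1$ by a factor within distance $2$ of $g$.

**Positive exponent.** Let $T_E^{(j)}(y)=T_E(y+(j-1)\alpha)\cdots T_E(y)$ and
$$\ell_j(t)=\frac1j\int_0^1\log\|T_E^{(j)}(y+it)\|\,dy .$$
By subharmonicity, $\ell_j$ is convex.

On $\operatorname{Im}y=t_0$ we have $|g|\ge99-30$, so the cone estimate gives $\ell_j(t_0)\ge\log67$. On $\operatorname{Im}y=2t_0$ we have $|g|+2\le1033$. Hence
$$\ell_j(0)\ge2\ell_j(t_0)-\ell_j(2t_0)\ge\log\frac{67^2}{1033}>\log4 .$$
So the Lyapunov exponent is positive for every $E\in[-30,30]$.

**Failure of uniform hyperbolicity.** We use a standard fact (see [Y]). For a continuous $SL(2,\mathbb R)$ cocycle over a homeomorphism of a compact space, uniform exponential growth is equivalent to the existence of a continuous invariant splitting into uniformly expanded and contracted lines. This splitting depends continuously on the cocycle.

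Suppose $T_E$ were uniformly hyperbolic for all $|E|\le30$. The unstable lines would form a continuous line bundle over $[-30,30]\times\mathbb T$. For $E=\pm30$ and real $y$ we have $|g|\ge10$, so the unstable lines lie in the invariant cone. The bundle is thus trivial over $\{30\}\times\mathbb T$, and hence over the whole cylinder.

Choose a nowhere vanishing continuous section $\xi(E,y)$. Then
$$T_E(y)\,\xi(E,y)=\tau(E,y)\,\xi(E,y+\alpha),$$
where $\tau$ is continuous and never zero, so $\tau$ has constant sign.

For $E=\pm30$, the coordinate $\xi_1(E,\cdot)$ never vanishes, so $\tau$ has the sign of $g$. This sign is positive at $E=30$ and negative at $E=-30$, a contradiction. ∎

### 5.3 Embedding the model

Choose a finite $\beta'$ with $0<\beta'<\beta_w(\omega)$ and $\frac r{\beta'}+\frac a{d-1}<1$. There are $k\in\mathbb Z^d$ for which $\eta:=k\cdot\omega>0$ is arbitrarily small and $\eta\le e^{-\beta'w(|k|)}$. Dividing $k$ by the gcd of its entries preserves these properties, so we take $k$ primitive.

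The pigeonhole principle on $\{0,\dots,Q\}^d$ gives $l\in\mathbb Z^d$ with $|l|\le dQ$ and $0<l\cdot\omega\le Q^{1-d}\sum_i|\omega_i|$. For a suitable $Q$ we get
$$0<l\cdot\omega<\eta,\qquad|l|=O(\eta^{-1/(d-1)}).$$
Since $k$ is primitive and $l$ is not an integer multiple of $k$, the two vectors are linearly independent. Hence $\alpha=l\cdot\omega/\eta\in(0,1)$ is irrational. Also, $\theta\mapsto(k\cdot\theta,l\cdot\theta)$ maps $\mathbb T^d$ onto $\mathbb T^2$ and sends Haar measure to Haar measure.

Take $\lambda=\lambda_0+2rw(|l|)=O(\eta^{-a/(d-1)})$, and take $E$ from Lemma 10. Set
$$F_0(\theta)=\eta\,\mathcal M_{\lambda,E}(k\cdot\theta,\ l\cdot\theta).$$
The cocycle of $F_0$ is $X_{\mathcal M}^{\eta t}(k\cdot\theta,l\cdot\theta)$, where $X_{\mathcal M}$ is the cocycle of the model. So $F_0$ is non-uniformly hyperbolic. Moreover, as $\eta\to0$,
$$\|F_0\|_r\le\pi\eta\lambda\, e^{rw(|k|)}+O\big(\eta\,e^{rw(|l|)-\lambda/2}\big)=O\big(\eta^{\,1-\frac a{d-1}-\frac r{\beta'}}\big)\longrightarrow0 .$$
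This settles the case $A=0$.

Now let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The matrices $A'=2\pi(m\cdot\omega)PJP^{-1}$, with $m\in\mathbb Z^d$ and $P\in SL(2,\mathbb R)$, are dense in $\{A\in sl(2,\mathbb R):\det A\ge0\}$. Fix such an $A'$ close to $A$, and put $B(\theta)=Pe^{2\pi(m\cdot\theta)J}$. Then
$$(A'+BF_0B^{-1})^B=F_0 .$$
So the trigonometric polynomial $A'+BF_0B^{-1}$ is non-uniformly hyperbolic, and it tends to $A'$ in $\|\cdot\|_r$ as $\eta\to0$. Together with Lemma 9, this proves Theorem 3. ∎

### 5.4 Other groups

An embedding $\iota:sl(2,\mathbb R)\to\mathfrak g$ integrates to a representation $\tilde\iota$ of $SL(2,\mathbb R)$ on $\mathbb C^n$. By the singular value decomposition, $|\tilde\iota(g)|$ is comparable to $|g|^\nu$, where $\nu\ge1$ is the highest weight of the representation. So $\iota(F_0)$ also violates the conclusion of Lemma 9.

Under the hypotheses of Theorem 3, there are therefore $\mathfrak g$-valued trigonometric polynomials of arbitrarily small norm $\|\cdot\|_r$ that are not $C^0$-almost reducible.

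## 6. Proofs of Theorem 1 and Corollary 4

**Theorem 1.** If (a) holds, then for every $r>0$ condition (1) holds with some $\gamma$. Apply Theorem 2 and pass to a subsequence along which $A_j$ converges. This gives (b). Clearly (b) implies (c).

If (a) fails and $\mathfrak g$ contains $sl(2,\mathbb R)$, then §5.4 with $a=1/s<d-1$ shows that (c) fails for small $r$. ∎

**Corollary 4.** A $c$-tame weight is $O(t^a)$ with $a=\log_2(1+c)<1$. So the second assertion follows from §5.4, which now applies for every $r$.

For the first assertion, put $\tilde c=(2+c)/3$. Choose $r_1$ and $\gamma$ so that (1) holds with $r=r_1$ and $b=b(n,\tilde c)$. Let $F\in\mathcal E_w$ satisfy $\|F\|_{3r_1}<(\gamma/(2+|A|))^C$. We construct a larger weight adapted to $F$.

Take $0=T_0<T_1<T_2<\cdots$ such that $w(T_{i+1})/T_{i+1}\le\frac12w(T_i)/T_i$ for $i\ge1$. Define the weight
$$\tilde w(t)=w(t)+\sum_{i\ge1}\min\Big(w(t),\ \frac{w(T_i)}{T_i}\,t\Big).$$
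For $T_j\le t<T_{j+1}$ we have $\tilde w(t)=(j+1)w(t)+h$, where $h\in[0,2w(t)]$ is the sum of the terms with $i>j$. If also $t\ge\frac12$, then
$$\tilde w(2t)-\tilde w(t)\le c(j+1)w(t)+h\le\tilde c\,\tilde w(t).$$
So $\tilde w$ is $\tilde c$-tame. Since $\tilde w\ge w$, condition (1) holds for $\tilde w$. Since $\tilde w/w\to\infty$, we have $\beta_{\tilde w}(\omega)=0$.

The norm of $F$ for the weight $\tilde w$ and the parameter $r_1$ is at most
$$\|F\|_{3r_1}+\sum_{j\ge1}\ \sum_{|k|\ge T_j}|\hat F(k)|\,e^{(j+3)r_1w(|k|)} .$$
If the $T_j$ are large enough, this is below $(\gamma/(2+|A|))^C$. Now apply assertion 2 of Theorem 2 to $\tilde w$. Every $\tilde w$-norm with positive parameter dominates every norm $\|\cdot\|_r$ up to a constant, so the conclusion follows. ∎
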